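\documentclass[a4paper,11pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\newtheorem{running}{Running Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\FZ}{\mathcal F_{\mathcal Z}}
\newcommand{\one}{\mathds 1}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\intercal}}
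\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{The Identification Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A characterization of globally identifying Z-estimators}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
A Z-estimator needs estimating equations whose only population root is the true parameter. We characterize the systems, with as many equations as parameters, that have this property throughout a semiparametric regression model with two or more continuous covariates. For one-dimensional functionals, each such system is a weighted first-order condition of an M-estimator. One exists only if the model is, in suitable local coordinates, both quasi-convex and quasi-concave in its parameter. For multiple quantiles and for the pair (Value at Risk, Expected Shortfall) with separated parameters, each such system is recursive: it estimates one component at a time. This changes the meaning of the efficiency gap between M- and Z-estimation. In linear multiple quantile regression, a globally identifying Z-estimator attains the efficiency bound if and only if an M-estimator does. Otherwise, the optimal instruments have false roots under arbitrarily small perturbations of the distribution that leave these instruments optimal. For Value at Risk and Expected Shortfall, exactly one of the two obstructions to efficient M-estimation carries over.
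\end{abstract}

\section{Introduction}

Let $Y$ be a response variable and $X$ a vector of covariates. Many regression problems concern one feature $\Gamma$ of the conditional distribution $F_X$ of $Y$ given $X$, such as its mean, a collection of quantiles \citep{KB78}, or the pair of Value at Risk (VaR) and Expected Shortfall (ES) \citep{PZC19}. A semiparametric model postulates $\Gamma(F_X)=m(X,\theta_0)$ for some $\theta_0\in\R^q$ and leaves the rest of the distribution free. The parameter is estimated by minimizing an average loss (M-estimation) or by solving $q$ estimating equations (Z-estimation).

\citet{DFZ20}, henceforth DFZ, compare the two methods. They show that, for two quantiles and for (VaR, ES), the efficient equations of \citet{Cha87} are in general not the first-order conditions of a consistent loss. The best Z-estimator then beats every M-estimator, which they call the \emph{efficiency gap}.

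This comparison presupposes that the Z-estimator is consistent. For M-estimators the corresponding question is settled: a strictly consistent loss identifies $\theta_0$ under every distribution in the model, and essentially no other loss does \citep{GMR87,DFZ24a}. DFZ point out that no such characterization is known for estimating equations. They verify identification of the efficient equations in one case, linear double quantile models with a constant ratio of densities, and they name the possible failure of global identification as the weakness of efficient Z-estimation. The difficulty is an old one \citep[p.~2127]{NM94}. \citet{Rot71}, \citet{Roe88} and \citet{Kom12} give identification conditions for a given system, \citet{DL04} give examples in which optimal instruments do not identify, and \citet{SWY00} survey remedies for multiple roots.

In this article, we provide the missing characterization. We ask of an estimating function what a strictly consistent loss delivers, namely identification under every distribution in the model. With two or more continuous covariates, this requirement is very rigid.

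First, the equations must be \emph{recursive} (Theorem~\ref{thm:main}). For the mean, a quantile or an expectile, they must be weighted first-order conditions of an M-estimator. For a vector of quantiles or for (VaR, ES), one component must be estimated in this way on its own. Each further component is estimated likewise, with the earlier ones entering only as control variates. In linear models the description is necessary and sufficient.

Second, we determine for one-dimensional functionals when identifying equations exist at all (Theorem~\ref{thm:exist}). Locally, they exist exactly if some reparametrization makes $m(x,\cdot)$ monotone along all line segments, for every $x$. A regression with geometrically declining lag weights already fails this test. In such models the ranking of the two methods is reversed: M-estimators identify the parameter and no system of $q$ equations does.

Third, we find when identification and efficiency are compatible (Theorem~\ref{thm:eff}). For linear quantile models, this happens exactly when there is no efficiency gap. The sufficient condition for identification in DFZ is thus also necessary, and false roots occur even if the optimal instruments are known (Theorem~\ref{thm:false}).

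The proofs start from a condition on the signs of products of determinants. Such conditions are classical in total positivity \citep{Kar68}, and for finite configurations they characterize injectivity under all positive weightings \citep{CGS10,Mul16}. Our main step shows that, on a continuum of dimension at least two, the sign condition determines the instruments. Its scalar case is a variant of the fundamental theorem of projective geometry. The existence theorem ends with the classical argument from the axiom of planes to projective flatness \citep{Wey21,Eis27}.

Section~\ref{sec:setting} introduces the setting, Section~\ref{sec:char} contains the characterization, and Section~\ref{sec:eff} draws the consequences for efficiency. All proofs are in the Supplementary Material, which follows the references.

\section{Z-estimation and global identification}\label{sec:setting}

Let $\F$ be a convex class of distributions on $\R$, and let $\Gamma\colon\F\to\Xi$ be a functional with values in an open convex set $\Xi\subseteq\R^k$. Let $\ph\colon\R\times\Xi\to\R^k$ be a strict identification function. That is, $\bar\ph(\xi,F)=\int\ph(y,\xi)\dd F(y)$ vanishes if and only if $\xi=\Gamma(F)$. We write $D(F)$ for the Jacobian of $\bar\ph(\cdot,F)$ at $\Gamma(F)$.

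\begin{ass}\label{ass:fun}
\begin{enumerate}[label=(\roman*)]
\item For each $F\in\F$, the map $\bar\ph(\cdot,F)$ is continuously differentiable and $\int|\ph(y,\cdot)|\dd F(y)$ is locally bounded. For each $\xi\in\Xi$, the origin is an interior point of $\{\bar\ph(\xi,F):F\in\F\}$.
\item For each $\xi\in\Xi$, the matrices $cD(F)$ with $c>0$ and $\Gamma(F)=\xi$ are exactly the diagonal matrices with positive diagonal entries.
\end{enumerate}
\end{ass}

For $k=1$, part (ii) only asks for a positive derivative. We call $\ph$ \emph{sign-preserving} if $\bar\ph_j(\xi,F)$ always has the sign of $\xi_j-\Gamma_j(F)$, for every $j$. For $k=1$ this follows from Assumption~\ref{ass:fun}. In all examples, $\F$ consists of the distributions with a continuous positive density and finite variance. The mean, quantiles and expectiles then satisfy the assumption.

\begin{running}
Let $\Gamma$ be the vector of quantiles at levels $0<\alpha_1<\dots<\alpha_k<1$, with $\Xi=\{\xi_1<\dots<\xi_k\}$ and $\ph_j(y,\xi)=\one\{y\le\xi_j\}-\alpha_j$. Then $\ph$ is sign-preserving, and $D(F)$ is the diagonal matrix of the densities at the quantiles. These can be any positive numbers, so Assumption~\ref{ass:fun} holds.
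\end{running}

The covariates take values in an open set $\X\subseteq\R^p$, and the parameter space $\Theta\subseteq\R^q$ is open. As in the theorems of DFZ on the gap, parameters are separated. Thus $\theta=(\theta^1,\dots,\theta^k)$ with $\theta^j\in\R^{q_j}$, and the $j$-th component of the smooth model $m\colon\X\times\Theta\to\Xi$ is $m_j(x,\theta^j)$. Put $z_j(x,\theta)=\nabla_{\theta^j}m_j(x,\theta^j)$, and let $\nabla m$ be the $k\times q$ Jacobian of $m$ in $\theta$.

\begin{ass}\label{ass:mod}
For all $j$ and $\theta$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The gradient $z_j(\cdot,\theta)$ never vanishes, and $w\tr z_j(\cdot,\theta)\ne0$ almost everywhere for each $w\ne0$. Distinct values of $\theta^j$ give functions $m_j(\cdot,\theta^j)$ that differ almost everywhere.
\item The $q_j\times(p+1)$ matrix $(z_j,\partial_xz_j)$ has rank at least three on a dense subset of $\X$.
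\end{enumerate}
\end{ass}

Part (i) rules out collinearity. Part (ii) says that the direction of the gradient varies in at least two dimensions. Both hold in the \emph{linear model}, by which we always mean $m_j(x,\theta^j)=z(x)\tr\theta^j$ with $z(x)=(1,x\tr)\tr$ and $p\ge2$.

Let $\FZ(\theta_0)$ be the class of distributions of $(Y,X)$ under which $X$ has a Lebesgue density on $\X$, $F_X\in\F$, and $\Gamma(F_X)=m(X,\theta_0)$. An \emph{estimating function} is a measurable map $\psi\colon\R\times\X\times\Theta\to\R^q$ such that, for all $F$ and $\theta$, the integral $\int|\psi(y,x,\theta)|\dd F(y)$ is locally bounded in $x$ and $\bar\psi(F,x,\theta)=\int\psi(y,x,\theta)\dd F(y)$ is continuous in $x$. No regularity in $\theta$ is needed. The Z-estimator sets the sample mean of $\psi$ to zero, as nearly as possible.

\begin{definition}[Strict identification]\label{def:id}
An estimating function is \emph{strictly identifying} if
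\[
\E_P\big[\psi(Y,X,\theta)\big]=0\quad\Longleftrightarrow\quad\theta=\theta_0
\]
for all $\theta,\theta_0\in\Theta$ and all $P\in\FZ(\theta_0)$ under which $\psi(Y,X,\theta)$ is integrable.
\end{definition}

This is condition (2.4) of DFZ for the full semiparametric model. The classes $\FZ(\theta_0)$ are closed under conditioning on covariate events, which is also the richness condition behind the characterization of M-estimators in \citet{DFZ24a}. Assumptions~\ref{ass:fun} and~\ref{ass:mod} are in force from now on. Our first lemma adapts the argument of \citet{DFZ24b} and shows that it suffices to study instruments.

\begin{lemma}\label{lem:instr}
If $\psi$ is strictly identifying, there are unique $q\times k$ matrices $A(x,\theta)$, continuous in $x$, such that $\bar\psi(F,x,\theta)=A(x,\theta)\bar\ph(m(x,\theta),F)$ for all $F$, $x$ and $\theta$.
\end{lemma}

We call $\psi$ \emph{non-degenerate at $\theta$} if, for each ball $U\subseteq\X$, the Jacobian
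\[
\Delta=\E_P\big[A(X,\theta)D(F_X)\nabla m(X,\theta)\big]
\]
exists and is invertible for at least one $P\in\FZ(\theta)$ with $P(X\in U)=1$. The usual theory of asymptotic normality needs this for every $P$ to which it is applied. We need it only if $\ph$ is not sign-preserving.

\section{Characterizing Z-estimators}\label{sec:char}

\subsection{Recursive estimating equations}

We split vectors in $\R^q$ into blocks of sizes $q_1,\dots,q_k$.

\begin{definition}[Recursive estimating function]
An estimating function is \emph{recursive at $\theta$} if there are an invertible matrix $C$, an ordering $\prec$ of $\{1,\dots,k\}$, continuous \emph{weights} $a_j\colon\X\to[0,\infty)$ and continuous maps $b_{jl}\colon\X\to\R^{q_j}$ such that the $j$-th block of $C\bar\psi(F,x,\theta)$ equals
\begin{equation}\label{eq:rec}
a_j(x)\,z_j(x,\theta)\,\bar\ph_j\big(m(x,\theta),F\big)+\sum_{l\prec j}b_{jl}(x)\,\bar\ph_l\big(m(x,\theta),F\big)
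\end{equation}
for all $j$, $F$ and $x$. All these objects may depend on $\theta$.
\end{definition}

An ordering is \emph{admissible} if $\bar\ph_j(\xi,F)$ has the sign of $\xi_j-\Gamma_j(F)$ whenever $\xi_l=\Gamma_l(F)$ for all $l\prec j$. For sign-preserving $\ph$, every ordering is admissible. We call $m_j$ \emph{sign-linear} if, for all $\theta^j\ne\theta_0^j$, there is a vector $w\neq0$ with
\begin{equation}\label{eq:signlin}
w\tr z_j(x,\theta)\,\big(m_j(x,\theta^j)-m_j(x,\theta_0^j)\big)\ge0\qquad\text{for all }x\in\X.
\end{equation}
Linear models, and index models with an increasing link, are sign-linear with $w=\theta^j-\theta_0^j$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=\textup{(\Alph*)}]
\item Let $\psi$ be strictly identifying and $\theta\in\Theta$. If $\ph$ is sign-preserving or $\psi$ is non-degenerate at $\theta$, then $\psi$ is recursive at $\theta$, with weights that are positive on a dense set.
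\item Let all $m_j$ be sign-linear, and let $\psi$ be recursive at every $\theta$ with admissible orderings. Then $\psi$ is strictly identifying if and only if all its weights are positive almost everywhere.
\end{enumerate}
\end{theorem}

For $k=1$, statement (A) reads $A(x,\theta)=a(x,\theta)C(\theta)^{-1}\nabla_\theta m(x,\theta)$. The Z-estimator with these instruments has the same sandwich covariance as the M-estimator with loss $a(x,\theta_0)\rho(y,m(x,\theta))$, where $\partial_\xi\rho=\ph$. Hence, for one-dimensional functionals, every strictly identifying Z-estimator is to first order an M-estimator.

\begin{running}
In the linear model for $k$ quantiles, Theorem~\ref{thm:main} describes all strictly identifying estimating functions. They are those that are recursive at every $\theta$ with almost everywhere positive weights. For $k=2$, up to the factor $C$ and a swap of the two levels, the equations are
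\[
\E\big[a_1(X)z(X)\ph_1\big]=0,\qquad \E\big[a_2(X)z(X)\ph_2+b(X)\ph_1\big]=0 .
\]
The first is a weighted quantile regression. The second is another one, with an arbitrary control variate taken from the first.
\end{running}

\begin{rem}[The assumptions]
Assumption~\ref{ass:mod}(ii) cannot be dropped. For $k=1$ and $m=\theta_1+\theta_2x$ on an interval, the instruments $(1,g(x))\tr$ are strictly identifying for every continuous, strictly increasing $g$. Indeed, some combination of $1$ and $g$ has the same sign as any given affine function. Assumption~\ref{ass:fun}(ii) cannot be dropped either. For a vector of expectations in the linear model, the instruments $W(x)\otimes z(x)$ are strictly identifying for every continuous positive definite $W$, and they are in general not recursive.
\end{rem}

\subsection{Existence of identifying equations}

Statement (A) holds for nonlinear models, but it leaves open whether any identifying equations exist. Call the model \emph{quasi-linear near $\theta$} if some neighbourhood of $\theta$ has smooth coordinates with convex range in which $m(x,\cdot)$ is monotone along every line segment, for every $x\in\X$. Equivalently, all the functions $m(x,\cdot)$ are quasi-convex and quasi-concave in these coordinates.

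\begin{theorem}\label{thm:exist}
For $k=1$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item some estimating function is strictly identifying;
\item the function $\nabla_\theta m(x,\theta)\,\ph(y,m(x,\theta))$ is strictly identifying;
\item the model is sign-linear.
\end{enumerate}
If they hold, the model is quasi-linear near every $\theta$. Conversely, if the model is quasi-linear near $\theta$, they hold after restricting $\Theta$ to a neighbourhood of $\theta$.
\end{theorem}

Thus, if the plain first-order conditions have a false root somewhere in the model, no other choice of $q$ equations avoids false roots. Quasi-linearity is a counterpart, for the model, of the convex level sets that an identifiable functional must have.

\begin{example}[Geometric lags]
Let $\X=\R^3$, $\Theta=\{\theta\in\R^3:\theta_2>0\}$ and
\[
m(x,\theta)=\theta_1+\theta_2\big(x_1+\theta_3x_2+\theta_3^2x_3\big).
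\]
Assumption~\ref{ass:mod} holds. Both factors in \eqref{eq:signlin} are affine in $x$, so they must be proportional when $\theta_{0,3}\ne\theta_3$. This would put $(1,\theta_{0,3},\theta_{0,3}^2)$ in the span of $(1,\theta_3,\theta_3^2)$ and $(0,1,2\theta_3)$, which forces $(\theta_{0,3}-\theta_3)^2=0$. So no three equations identify this model, for the mean, a quantile or an expectile. Every strictly consistent loss identifies it.
\end{example}

\section{Efficient Estimation for Vector-Valued Functionals}\label{sec:eff}

Consider independent observations from $P\in\FZ(\theta_0)$, where $X$ has a positive density on $\X$. Let $D(x)=D(F_x)$, and let $S(x)$ be the conditional covariance matrix of $\ph(Y,m(x,\theta_0))$. We assume that both are continuous and invertible. We put $\Omega=D^{-1}SD^{-1}$ and assume that $\Lambda=\E[\nabla m\tr\Omega^{-1}\nabla m]$ is finite. The Z-estimator based on $\psi=A\ph$ has sandwich covariance $\Delta^{-1}\E[ASA\tr](\Delta^{-1})\tr$. By \citet{Cha87} and Theorem~4.1 of DFZ, this is at least $\Lambda^{-1}$ in the Loewner order. Equality holds if and only if $A(X,\theta_0)$ is almost surely a constant invertible matrix times
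\[
A^*(X)=\nabla m(X,\theta_0)\tr D(X)S(X)^{-1}.
\]
In this case we call $\psi$ \emph{efficient at $P$}. The function $\psi$ may be tailored to $P$, just as the efficient losses of DFZ are.

Theorem~\ref{thm:main}(A) already limits what joint estimation can achieve. If $j$ is the first index of the ordering, the $j$-th block of equations involves $\ph_j$ only. The covariance for $\theta^j$ is then at least $(\E[z_jz_j\tr/\Omega_{jj}])^{-1}$, the bound for estimating this component in isolation. The next theorem says when nothing is lost.

\begin{theorem}\label{thm:eff}
Suppose that the gradients $z_j(\cdot,\theta_0)$ are the same for all $j$. If a strictly identifying $\psi$ is efficient at $P$, then it is recursive at $\theta_0$. With the components arranged in any ordering in which it is recursive,
\begin{equation}\label{eq:chol}
\Omega(x)=L\,\diag\big(\omega_1(x),\dots,\omega_k(x)\big)\,L\tr
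\end{equation}
for a unit lower triangular matrix $L$ that does not depend on $x$. Conversely, suppose that \eqref{eq:chol} holds in an admissible ordering and that the model is linear. Then $A^*(x)\ph(y,m(x,\theta))$ is strictly identifying and efficient at $P$.
\end{theorem}

\subsection{Multiple Quantile Models}

Let $f_j(x)$ be the conditional density at the $j$-th quantile. Then $\Omega_{lj}=S_{lj}/(f_lf_j)$ with constants $S_{lj}=\min(\alpha_l,\alpha_j)-\alpha_l\alpha_j>0$.

\begin{corollary}\label{cor:quant}
In the linear model for $k$ quantiles, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item some strictly identifying estimating function is efficient at $P$;
\item all ratios $f_j/f_l$ are constant on $\X$;
\item separate quantile regressions with weight $f_1(X)$ attain the bound $\Lambda^{-1}$.
\end{enumerate}
\end{corollary}

For $k=2$, condition (ii) is the condition of Theorem~5.1 in DFZ for the absence of a gap. Their Proposition~S.8.1 shows that it is sufficient for identification.

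One might hope that the optimal instruments identify $\theta_0$ at least under the distributions for which they are optimal. They do not, even if the covariate distribution is held fixed.

\begin{theorem}\label{thm:false}
Consider the linear model for $k$ quantiles on a bounded set $\X$. Suppose that the conditional density extends to a positive continuous function on $\R\times\overline\X$, and that the $k$ true quantiles are distinct on $\overline\X$. If some ratio $f_j/f_l$ is not constant, then every total variation neighbourhood of $P$ contains a $P'\in\FZ(\theta_0)$ with the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the distribution of $X$ and the functions $f_j$, hence also $A^*$ and $\Lambda$, are the same as under $P$;
\item $\E_{P'}[A^*(X)\ph(Y,m(X,\theta))]=0$ for some $\theta\ne\theta_0$.
\end{enumerate}
\end{theorem}

\subsection{Joint Quantile and ES Models}\label{sec:es}

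Let $\Gamma(F)=(Q,e)$ consist of the $\alpha$-quantile and the mean below it, with $\Xi=\{\xi_2<\xi_1\}$. The identification function of \citet{FZ16} has components $\one\{y\le\xi_1\}-\alpha$ and $\xi_2-\xi_1+(\xi_1-y)_+/\alpha$. Integration by parts gives
\begin{equation}\label{eq:es}
\bar\ph(\xi,F)=\Big(F(\xi_1)-\alpha,\ \ \xi_2-e+\frac1\alpha\int_Q^{\xi_1}\big(F(s)-\alpha\big)\dd s\Big)\tr .
\end{equation}
Hence $D(F)=\diag(f(Q),1)$, and Assumption~\ref{ass:fun} holds. This $\ph$ is not sign-preserving. The ordering with VaR first is admissible, and the other one is not needed.

\begin{proposition}\label{prop:es}
In the linear model for \textup{(VaR, ES)}, a strictly identifying $\psi$ that is non-degenerate at $\theta$ is recursive at $\theta$ with VaR first.
\end{proposition}

With Theorem~\ref{thm:main}(B), this determines all non-degenerate, strictly identifying Z-estimators. They are two-step procedures of the kind studied by \citet{Bar22} and \citet{HTZ23}, with arbitrary weights in both steps and a control variate in the second.

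Write $Q(x)$, $e(x)$ and $f(x)$ for the conditional VaR, the conditional ES and the conditional density at $Q(x)$.

\begin{corollary}\label{cor:es}
In the linear model for \textup{(VaR, ES)}, some strictly identifying estimating function is efficient at $P$ if and only if $f(x)\,(Q(x)-e(x))$ is constant on $\X$.
\end{corollary}

By Theorem~5.2 of DFZ, efficient M-estimation requires this condition and a second one: the conditional tail variance must be proportional to $(Q(x)-e(x))^2$. So their gap has two parts. The density condition is a price of global identification, which Z-estimators pay as well. The variance condition is specific to M-estimation.

\begin{rem}[More equations than parameters]
In linear models, one can stack the $q$ efficient equations on $q$ identifying ones. The resulting system identifies $\theta_0$ and contains the efficient score. So overidentification, which cannot improve on optimal instruments locally, is useful once global identification is required. Updating a consistent first estimate, as in \citet{DL04} and \citet{Che17}, serves the same purpose. Our results show that some such device is necessary.
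\end{rem}

\section{Conclusion}

Estimating equations appear more flexible than loss functions because they need not be gradients. Most of this flexibility disappears when both must identify the parameter over the same model. For one-dimensional functionals none of it remains. For quantiles and ES, what remains is the freedom to estimate the components in sequence, with control variates. In linear quantile models, this freedom never closes the efficiency gap.

We have not treated components that share parameters, or vectors of expectiles, which violate Assumption~\ref{ass:fun}(ii). Nor have we treated autoregressions, in which the covariate distribution is constrained by the model. It would also be useful to know how many equations are needed to identify a model that is not quasi-linear.

\newpage
\begin{center}
SUPPLEMENTARY MATERIAL FOR\\[6pt]{\Large\bfseries The Identification Gap}
\end{center}
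\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

Unless stated otherwise, $\theta$ is fixed and suppressed in $A$, $z_j$ and $\bar\psi$. For a vector-valued map $v$ and a tuple of points $B$, we write $v(B)$ for the matrix with columns $v(x)$, $x\in B$.

A continuous map $v$ from an open set into a vector space is \emph{spanning} if the image of every non-empty open subset spans that space. Each $z_j$ is spanning by Assumption~\ref{ass:mod}(i). We often use the following fact.
\begin{itemize}
\item[(G)] If $v_1,\dots,v_r$ are spanning and $M$ is a non-zero multilinear form, then the tuples with $M(v_1(x_1),\dots,v_r(x_r))\ne0$ form an open dense set.
\end{itemize}
Indeed, if the expression vanished on a product of open sets, $M$ would vanish on the product of the spans. Finitely many such conditions can be met at once.

\section{From Identification to a Sign Condition}\label{s:sign}

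\paragraph{Test distributions.} Fix $x_0\in\X$, $\theta_0\in\Theta$ and $F\in\F$, and put $\xi=m(x_0,\theta_0)$. By Assumption~\ref{ass:fun}(i), there are $F_0,\dots,F_k\in\F$ such that the points $\bar\ph(\xi,F_i)$ are the vertices of a simplex with the origin in its interior. For $\tau\in[0,1)$, consider the linear system
\[
\tau\bar\ph(\eta,F)+(1-\tau)\sum_i\lambda_i\bar\ph(\eta,F_i)=0,\qquad\sum_i\lambda_i=1 .
\]
Suppose that $\tau$ is small, or that $\Gamma(F)=\xi$ and $\tau$ is arbitrary. Then, for $\eta$ near $\xi$, the system has a positive and continuously differentiable solution $\lambda(\eta)$. The mixture $G_\eta=\tau F+(1-\tau)\sum_i\lambda_i(\eta)F_i$ satisfies $\Gamma(G_\eta)=\eta$.

A \emph{test distribution} takes $X$ uniform on a small ball around $x_0$, and $F_X=G_{m(X,\theta_0)}$. Finite mixtures of test distributions belong to $\FZ(\theta_0)$, and $\psi$ is integrable under them.

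\begin{proof}[Proof of Lemma~\ref{lem:instr}]
Take $\theta_0=\theta$. The continuous function $x\mapsto\bar\psi(G_{m(x,\theta)},x)$ has integral zero over all small balls around $x_0$, so it vanishes at $x_0$. Let $A(x_0)$ be the affine map that sends each $\bar\ph(\xi,F_i)$ to $\bar\psi(F_i,x_0)$. The choice $\tau=0$ shows that it is linear. A small $\tau>0$ then shows that it sends $\bar\ph(\xi,F)$ to $\bar\psi(F,x_0)$. It is unique because the $\bar\ph(\xi,F_i)$ span $\R^k$. It is continuous because the same $F_i$ can be used for all nearby $x$.
\end{proof}

Let $u_j(x)\in\R^q$ be the $j$-th column of $A(x)$. For measures $\mu_j$ on $\X$ under which the integrals exist, and for tuples $B_j\in\X^{q_j}$, define
\begin{align*}
J(\mu_1,\dots,\mu_k)&=\Big(\int u_1z_1\tr\dd\mu_1,\ \dots,\ \int u_kz_k\tr\dd\mu_k\Big)\in\R^{q\times q},\\
\Phi(B_1,\dots,B_k)&=\det\big(u_1(B_1),\dots,u_k(B_k)\big)\prod_j\det z_j(B_j).
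\end{align*}
Expanding the determinant in each block of columns gives the Cauchy--Binet formula
\begin{equation}\label{eq:cb}
\det J(\mu_1,\dots,\mu_k)=\frac1{q_1!\cdots q_k!}\int\Phi\dd\mu_1^{\otimes q_1}\cdots\mathrm d\mu_k^{\otimes q_k}.
\end{equation}
If each $\mu_j$ is the sum of the point masses at the entries of $B_j$, then $\det J=\Phi(B_1,\dots,B_k)$.

\begin{lemma}\label{lem:sign}
Let $\psi$ be strictly identifying.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\theta_0\ne\theta$, there is a unit vector $w$ such that $w\tr A(x)\bar\ph(m(x,\theta),F)\ge0$ for all $x$ and $F$ with $\Gamma(F)=m(x,\theta_0)$.
\item The function $\Phi$ does not take both signs.
\item If $\ph$ is sign-preserving or $\psi$ is non-degenerate at $\theta$, then $\Phi$ is not identically zero on $U^q$, for any ball $U\subseteq\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $P$ ranges over the finite mixtures of test distributions for $\theta_0$, the vectors $\E_P[\psi(Y,X,\theta)]$ form a convex set that misses the origin. Hence some unit vector has a non-negative inner product with all of them. Now let the ball of a test distribution shrink to its centre, and let $\tau\to1$.

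(ii) Take $F$ with $\Gamma(F)=m(x_0,\theta)$ and a corresponding family $G_\eta$. Let $X$ be uniform on a small ball around $x_0$. For $\theta_0$ near $\theta$, put
\begin{equation}\label{eq:H}
H(\theta_0)=\E\big[A(X)\,\bar\ph\big(m(X,\theta),G_{m(X,\theta_0)}\big)\big].
\end{equation}
This map is continuously differentiable. Differentiating the identity $\bar\ph(\eta,G_\eta)=0$ gives
\[
-H'(\theta)=\E\big[A(X)D(G_{m(X,\theta)})\nabla m(X,\theta)\big].
\]
As the ball shrinks and $\tau\to1$, this tends to $A(x_0)D(F)\nabla m(x_0,\theta)$.

Let $\mathcal H$ be the set of finite positive combinations of such maps. By Assumption~\ref{ass:fun}(ii), the closure of $\{-H'(\theta):H\in\mathcal H\}$ contains $J(\mu_1,\dots,\mu_k)$ for all finitely supported $\mu_j$. Up to a positive factor, $H(\theta_0)$ is the expectation of $\psi(Y,X,\theta)$ under a distribution in $\FZ(\theta_0)$. So each $H\in\mathcal H$ vanishes at $\theta$ and nowhere else in its domain.

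If $\Phi$ took both signs, there would be $H_0,H_1\in\mathcal H$ whose Jacobians at $\theta$ have determinants of opposite signs. Their Brouwer degrees on a small ball around $\theta$ would differ. But the homotopy $(1-t)H_0+tH_1$ stays in $\mathcal H$ and has no zero on the boundary of that ball, a contradiction.

(iii) The matrix $\Delta$ equals $J(\mu_1,\dots,\mu_k)$ with $\mathrm d\mu_j=D(F_x)_{jj}\dd P_X$. So non-degeneracy gives the claim by \eqref{eq:cb}.

Now let $\ph$ be sign-preserving, and suppose that $\Phi=0$ on $U^q$. Shrink $U$ until each dimension $\dim\spn u_j(U)$ is minimal. Then $u_j$ is spanning as a map from $U$ into $W_j=\spn u_j(U)$. For $I\subseteq\{1,\dots,k\}$, put $W_I=\sum_{j\in I}W_j$ and $q_I=\sum_{j\in I}q_j$. We use the theorem of \citet{Rad42} in the form of \citet{Per69}. It says that the largest linearly independent family with at most $q_j$ members from $W_j$, $j\in I$, has size
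\[
\min_{I'\subseteq I}\big(\dim W_{I'}+q_{I\setminus I'}\big).
\]
If $\dim W_I\ge q_I$ held for all $I$, there would be a basis of $\R^q$ with $q_j$ members from each $W_j$. By (G), $\Phi$ would then not vanish on $U^q$. So there is a minimal set $I$ with $\dim W_I<q_I$.

By minimality, the displayed minimum equals $\dim W_I$. By (G), we can therefore choose at most $q_j$ points $x_{ji}\in U$ for each $j\in I$ such that the $u_j(x_{ji})$ form a basis of $W_I$ and, for each $j$, the $z_j(x_{ji})$ are independent. For point masses at these points, the columns of $J$ in the blocks $I$ span $W_I$.

Approximate this $J$ by $-H'(\theta)$, where $H\in\mathcal H$ has covariates in $U$. Restrict $H$ by setting $\theta_0^l=\theta^l$ for $l\notin I$. Then $\bar\ph_l=0$ for $l\notin I$, because $\ph$ is sign-preserving. The restriction thus maps an open subset of $\R^{q_I}$ into $W_I$, and its derivative at $\theta$ is onto. Since $\dim W_I<q_I$, the implicit function theorem gives zeros other than $\theta$, a contradiction.
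\end{proof}

\section{Rigidity of the Sign Condition}

\begin{lemma}\label{lem:rigid}
Let $u,z\colon\X\to\R^n$ be spanning. Suppose that $z$ is continuously differentiable, never vanishes, and that $(z,\partial_xz)$ has rank at least three on a dense set. If
\[
\det u(B)\det z(B)\ge0\qquad\text{for all }B\in\X^n,
\]
then $u=a\,Cz$ for an invertible matrix $C$ and a continuous function $a\ge0$ that is positive on a dense set.
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Choose $x_0$ with $u(x_0)\ne0$, and two directions such that the matrix $T=(z,\partial_1z,\partial_2z)(x_0)$ has rank three. By (G), there is a tuple $B$ with the following properties:
\begin{itemize}
\item $\det u(B)$ and $\det z(B)$ are non-zero, also after any one point is replaced by $x_0$;
\item $\det z(B)$ stays non-zero when any three columns are replaced by $T$.
\end{itemize}
Replace $u$ by $u(B)^{-1}u$ and $z$ by $z(B)^{-1}z$. This preserves the hypothesis, and all $3\times3$ minors of $T$ are now non-zero. Exchanging the points of $B$ with indices in $I$ for arbitrary points $y_1,\dots,y_{|I|}$ gives
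\begin{equation}\label{eq:minor}
\det\big(u_i(y_l)\big)_{i\in I,\,l}\ \det\big(z_i(y_l)\big)_{i\in I,\,l}\ \ge0 .
\end{equation}
In this proof, subscripts denote coordinates. The numbers $u_i(x_0)$ and $z_i(x_0)$ are non-zero, and they have the same sign by \eqref{eq:minor}. After simultaneous sign changes, all coordinates of $u$ and $z$ are positive on a ball $N$ around $x_0$.

\emph{Step 2: the local statement.} Put $s_i=\log(z_i/z_1)$ and $t_i=\log(u_i/u_1)$. For $2\le i<j$, the map $(s_i,s_j)$ has rank two at $x_0$. We may thus assume that every difference $s_i-s_j$ with $i\neq j$ is a submersion on $N$.

By \eqref{eq:minor} for $I=\{i,j\}$, a strictly larger value of $s_i-s_j$ gives a weakly larger value of $t_i-t_j$. Submersions are open maps, so by continuity equal values give equal values. Hence $t_i-t_j=g_{ij}(s_i-s_j)$ on $N$ for a non-decreasing function $g_{ij}$. For $2\le i<j$, it follows that
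\[
g_{i1}(s)-g_{j1}(s')=g_{ij}(s-s')
\]
for $(s,s')$ in an open rectangle around $(s_i,s_j)(x_0)$. Shifting both arguments by $h$ shows that $g_{i1}(s+h)-g_{i1}(s)=g_{j1}(s'+h)-g_{j1}(s')$, which therefore depends only on $h$. So the monotone functions $g_{i1}$ are locally affine, with a common slope $\gamma\ge0$. After shrinking $N$,
\[
u_i/u_1=c_i\,(z_i/z_1)^\gamma\quad\text{on }N,\qquad c_i>0 .
\]
Here $\gamma\neq0$, because $u$ is spanning.

By \eqref{eq:minor} for $I=\{1,2,3\}$, the map $(\sigma,\sigma')\mapsto(\sigma^\gamma,\sigma'^\gamma)$ never reverses the orientation of a triangle in some open subset of the positive quadrant. Three distinct collinear points can be perturbed to have either orientation, so their images are collinear. The image of a segment on which $\sigma+\sigma'$ is constant is straight only if $\gamma=1$. Thus $\gamma=1$. After rescaling the coordinates of $u$ by positive constants, $u=az$ on $N$ with $a>0$.

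\emph{Step 3: extension.} For every $y\in\X$ and $B'\in N^{n-1}$, we now have
\begin{equation}\label{eq:ext}
\det\big(u(y),z(B')\big)\det\big(z(y),z(B')\big)\ge0 .
\end{equation}
Suppose that $u(y)$ and $z(y)$ are independent. By (G), choose $n-3$ points of $N$ whose $z$-values are independent together with the columns of $T$, and also together with $u(y)$ and $z(y)$. Let $\pi\colon\R^n\to\R^3$ be the quotient by their span. The vectors $\hat u=\pi u(y)$ and $\hat z=\pi z(y)$ are independent, and the cone $\{t\,\pi z(x):t>0,\,x\in N\}$ has interior points.

By \eqref{eq:ext}, $\det(\hat u,v,v')\det(\hat z,v,v')\ge0$ for all $v,v'$ in this cone. Take an interior point $v\notin\spn(\hat u,\hat z)$, and $v'=v+\eps(\hat u+\hat z)$ with small $\eps>0$. The product equals $-\eps^2\det(\hat u,v,\hat z)^2<0$, a contradiction.

Hence $u=az$ on $\X$. The function $a$ is continuous since $z\ne0$, and it is non-negative by \eqref{eq:ext}. It vanishes on no open set since $u$ is spanning.
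\end{proof}

\begin{proposition}\label{prop:rec}
Let $u_1,\dots,u_k\colon\X\to\R^q$ be continuous. Suppose that $\Phi\ge0$, and that $\Phi$ is positive somewhere on $U^q$ for every ball $U\subseteq\X$. Then $(u_1,\dots,u_k)\bar\ph$ has the form \eqref{eq:rec} up to an invertible left factor, with weights that are positive on a dense set.
\end{proposition}

\begin{proof}
By \eqref{eq:cb}, $\det J\ge0$ for all measures, and $\det J>0$ if their supports contain a common ball. Fix a measure $\mu$ with a positive density under which all $u_j$ and $z_j$ are square integrable. Multiply all $u_j$ by $J(\mu,\dots,\mu)^{-1}$, which has a positive determinant. Let $u_{lj}\in\R^{q_l}$ be the $l$-th block of $u_j$. Then
\begin{equation}\label{eq:norm}
\int u_{jj}z_j\tr\dd\mu=I,\qquad\int u_{lj}z_j\tr\dd\mu=0\quad(l\ne j).
\end{equation}

\emph{Step 1: diagonal blocks.} If $\mu_l=\mu$ for all $l\ne j$, then $\det J=\det\int u_{jj}z_j\tr\dd\mu_j$. Taking point masses for $\mu_j$ gives the sign condition of Lemma~\ref{lem:rigid} for $u_{jj}$ and $z_j$. Taking restrictions of $\mu$ to balls shows that $u_{jj}$ is spanning. Hence $u_{jj}=a_jC_jz_j$. By \eqref{eq:norm}, the matrix $C_j=(\int a_jz_jz_j\tr\dd\mu)^{-1}$ is positive definite.

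Draw an arrow $j\to l$ if $l\ne j$ and $u_{lj}$ is not identically zero. It suffices to show that this graph has no directed cycle. We can then order the indices so that all arrows point forward, and multiply block $j$ by $C_j^{-1}$.

\emph{Step 2: a cycle gives a perturbation of rank one.} Suppose that there is a cycle, and label a shortest one as $1\to2\to\dots\to r\to1$. There are no other arrows among these vertices. Read the index $r+1$ as $1$. Since the $z_l$ are spanning, we can successively choose $y_1,\dots,y_r$ with
\[
u_{l+1,l}(y_l)\ne0\quad(1\le l\le r),\qquad z_{l+1}(y_{l+1})\tr u_{l+1,l}(y_l)\ne0\quad(1\le l<r).
\]
Let $\mu_l$ be $\mu$ plus a unit mass at $y_l$ for $2\le l\le r$. Let $\mu_l=\mu$ for $l>r$, and leave $\mu_1$ free.

The column blocks $l>r$ of $J$ are those of the identity matrix. So we may delete them, together with the corresponding rows. For $2\le l\le r$, column block $l$ then has just two non-zero blocks:
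\[
P_l=I+u_{ll}(y_l)z_l(y_l)\tr\ \text{ in row }l,\qquad u_{l+1,l}(y_l)z_l(y_l)\tr\ \text{ in row }l+1 .
\]
Put $\kappa_l=1+z_l(y_l)\tr u_{ll}(y_l)$, which is at least $1$ by Step 1. Then $\det P_l=\kappa_l$ and $z_l(y_l)\tr P_l^{-1}=z_l(y_l)\tr/\kappa_l$. Taking the Schur complement of the bidiagonal part with indices $2,\dots,r$ gives
\[
\det J=\kappa_2\cdots\kappa_r\,\det\int\big(u_{11}(x)+c\,d(x)\big)z_1(x)\tr\dd\mu_1(x),
\]
where
\[
d(x)=z_2(y_2)\tr u_{21}(x),\qquad
c=\frac{(-1)^{r-1}}{\kappa_2\cdots\kappa_r}\;u_{1r}(y_r)\prod_{l=2}^{r-1}z_{l+1}(y_{l+1})\tr u_{l+1,l}(y_l).
\]
By construction, $c\ne0$ and $d(y_1)\ne0$. As in Step 1, Lemma~\ref{lem:rigid} applies to $u_{11}+cd$. Therefore
\begin{equation}\label{eq:pert}
a_1C_1z_1+c\,d=\tilde a\,\tilde Cz_1
\end{equation}
for a continuous function $\tilde a$ and a constant matrix $\tilde C$.

\emph{Step 3: the perturbation vanishes.} Let $M$ be a $(q_1-1)\times q_1$ matrix with kernel $\R c$. On the open dense set $\X'=\{a_1>0\}$, put $t(x)=\tilde a(x)/a_1(x)$. By \eqref{eq:pert},
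\[
\big(MC_1-t(x)M\tilde C\big)z_1(x)=0 .
\]
The matrix $MC_1-tM\tilde C$ has full row rank at $t=0$, and hence for all $t$ outside a finite set $\mathcal T$. For such $t$, its kernel is spanned by its vector $v(t)$ of signed maximal minors, which is polynomial in $t$.

The set $\{sv(t):s,t\in\R\}$ has Hausdorff dimension at most two. By Assumption~\ref{ass:mod}(ii), the set $\{sz_1(x):s\in\R,\,x\in U\}$ has dimension at least three for every non-empty open $U$. So the open set $\{x\in\X':t(x)\notin\mathcal T\}$ is empty, and $t(\cdot)$ is locally constant on $\X'$.

Since $z_1$ is spanning, each value $t$ that is attained satisfies $MC_1=tM\tilde C$. There is only one such value. Now \eqref{eq:pert} gives $cd=a_1(t\tilde C-C_1)z_1$ on $\X'$, and by continuity on $\X$. Thus $d=a_1\ell\tr z_1$ for a constant vector $\ell$. By \eqref{eq:norm},
\[
0=\int d\,z_1\tr\dd\mu=\ell\tr C_1^{-1}.
\]
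Hence $\ell=0$, which contradicts $d(y_1)\ne0$.
\end{proof}

\section{Proofs for Section~\ref{sec:char}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(A) By Lemma~\ref{lem:sign}(ii), we may assume $\Phi\ge0$, after changing the sign of one equation if necessary. Lemma~\ref{lem:sign}(iii) and Proposition~\ref{prop:rec} give the claim.

(B) Suppose that the weights are positive almost everywhere. At $\theta=\theta_0$, the expectation of $\psi$ vanishes by \eqref{eq:rec}. For $\theta\ne\theta_0$, let $j$ be the first index with $\theta^j\ne\theta_0^j$, in the ordering at $\theta$. By admissibility, $\bar\ph_l=0$ for $l\prec j$, and $\bar\ph_j$ has the sign of $m_j(X,\theta^j)-m_j(X,\theta_0^j)$. Multiply block $j$ by the vector $w$ from \eqref{eq:signlin}. The result $a_j\,w\tr z_j\,\bar\ph_j$ is almost surely positive by Assumption~\ref{ass:mod}(i). So its expectation is not zero.

Conversely, suppose that for some $\theta$ a weight vanishes on a set of positive measure. Let $j$ be the last index for which this happens. Define $H$ as in \eqref{eq:H}, but with $X$ uniform on a set of positive measure within $\{a_j=0\}$ and within a small ball. Fix $\theta_0^l=\theta^l$ for $l\prec j$. By admissibility, the blocks $l\preceq j$ of $CH$ then vanish identically.

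At $\theta$, the derivative of the remaining blocks with respect to $(\theta_0^l)_{l\succ j}$ is block triangular. Its diagonal blocks $-\E[a_lD_{ll}z_lz_l\tr]$ are negative definite. By the implicit function theorem, $H$ has a zero for every $\theta_0^j$ near $\theta^j$. Hence $\psi$ is not strictly identifying.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Theorem~\ref{thm:main}(B) gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Assume (i). By Theorem~\ref{thm:main}(A), $A=aC^{-1}z$ with $a>0$ on a dense set. As $\ph$ is sign-preserving, Lemma~\ref{lem:sign}(i) gives \eqref{eq:signlin} on that set. By continuity it holds everywhere, which is (iii).

If $m(x,\cdot)$ is monotone along segments in some coordinates, then \eqref{eq:signlin} holds with $w$ the tangent vector at $\theta$ of the segment from $\theta_0$ to $\theta$. This proves the last assertion.

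It remains to show that a sign-linear model is quasi-linear near a given $\theta^*$. Note that $q\ge3$ by Assumption~\ref{ass:mod}(ii). At a parameter $\theta$, let $z(x)$ and $h(x)$ be the gradient and the Hessian of $m(x,\cdot)$, and let $T(x)$ be the column space of $(z,\partial_xz)(x)$. Call $x$ a \emph{regular zero} of $\delta\in\R^q$ if $\delta\tr z(x)=0$ and $\delta$ is not orthogonal to $T(x)$. The function $\delta\tr z$ changes sign at such a point.

\emph{Step 1: an open set of planes.} Consider points $x_1,\dots,x_{q-2}$ such that
\begin{equation}\label{eq:planes}
V=\spn\{z(x_1),\dots,z(x_{q-2})\}\ \text{ has dimension }q-2,\qquad T(x_i)+V=\R^q\ \text{ for all }i .
\end{equation}
Each of these conditions is open, and each is dense by Assumption~\ref{ass:mod}(ii) and (G). So such points exist at $\theta^*$. Moving $x_i$ moves $z(x_i)$ in all directions of $\R^q/V$. Hence the map from the points to $V$ is a submersion into the Grassmannian.

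By the implicit function theorem, there are a neighbourhood $\Theta'$ of $\theta^*$ and a connected open set $\mathcal O$ of two-dimensional subspaces with the following property. For every $\theta\in\Theta'$, each $\Pi\in\mathcal O$ equals $V^\perp$ for some points that satisfy \eqref{eq:planes} at $\theta$. These points are regular zeros of every non-zero $\delta\in\Pi$.

Let $\mathcal C$ be the union of the sets $\Pi\setminus\{0\}$, $\Pi\in\mathcal O$. It is an open connected cone that meets every hyperplane through the origin. Each $\delta\in\mathcal C$ lies in two distinct planes of $\mathcal O$. So it has regular zeros $y_1,\dots,y_{q-1}$ whose $z$-values form a basis of $\delta^\perp$. Locally, these can be chosen smoothly in $(\theta,\delta)$.

\emph{Step 2: a second-order condition.} Fix $\theta\in\Theta'$ and $\delta\in\mathcal C$. Let $\theta(t)$ be a smooth curve with $\theta(0)=\theta$ and $\theta'(0)=\delta$ along which all $m(y_i,\cdot)$ are constant. As $t\to0$, the functions
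\[
g_t(x)=\big(m(x,\theta(t))-m(x,\theta)\big)/t
\]
converge to $\delta\tr z(x)$ locally uniformly, together with their derivatives in $x$. So for small $t\ne0$, $g_t$ changes sign at every $y_i$.

The vector $w$ in \eqref{eq:signlin} for $\theta_0=\theta(t)$ is therefore orthogonal to all $z(y_i)$. Hence it is a non-zero multiple of $\delta$, and $g_t\,\delta\tr z$ does not change sign on $\X$. This forces $g_t(y)=0$ at every regular zero $y$ of $\delta$. Differentiating $m(y,\theta(t))$ twice, and putting $\gamma=-\theta''(0)$, we get
\begin{equation}\label{eq:second}
\delta\tr h(y)\delta=\gamma\tr z(y)\qquad\text{at all regular zeros $y$ of $\delta$.}
\end{equation}
These equations at $y_1,\dots,y_{q-1}$ determine $\gamma$ modulo $\delta$. So, modulo $\delta$, the vector $\gamma$ is smooth in $(\theta,\delta)$ and homogeneous of degree two in $\delta$.

\emph{Step 3: $\gamma$ is quadratic.} Locally in $\mathcal C$, after relabelling and scaling, write $\delta=(1,s)$ with $s\in\R^{q-1}$, and $\gamma\equiv(0,g(s))$ modulo $\delta$. For an open set of $v$, the plane $\Pi=\spn\{(1,s),(0,v)\}$ belongs to $\mathcal O$. Apply \eqref{eq:second} at its points $x_i$. It shows that $(0,g(s+tv))\tr z(x_i)$ is a polynomial of degree at most two in $t$. The third derivative of $(0,g(s+tv))$ thus lies in $\Pi$, which means
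\[
v\wedge g'''(s)[v,v,v]=0 .
\]
This identity is polynomial in $v$, so it holds for all $v$.

Differentiating in $s$ gives $v\wedge g''''(s)[v,v,v,v']=0$ for all $v$ and $v'$. Put $v'=v$ and differentiate in $v$ in the direction $v'$. This yields $v'\wedge g''''(s)[v,v,v,v]=0$ for all $v'$. Since $q-1\ge2$, we get $g''''=0$.

So $g$ is locally a cubic polynomial, and its cubic part is parallel to its argument. That is, $g(s)=g_2(s)+r(s)s$, where $g_2$ has degree at most two and $r$ is a quadratic form. Modulo $(1,s)$, we have $\gamma\equiv(-r(s),g_2(s))$. Hence, locally in $\mathcal C$, $\gamma\equiv K(\delta,\delta)$ for a symmetric bilinear map $K$ with values in $\R^q$.

The map $\delta\mapsto\delta\wedge\gamma$ is locally polynomial on the connected set $\mathcal C$, so one $K$ serves on all of $\mathcal C$. The coefficients of this polynomial are smooth in $\theta$ and linear in $K$. So $K=K_\theta$ can be chosen smoothly on $\Theta'$.

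If $\dim T(y)\ge2$, then $y$ is a regular zero of all $\delta$ in a non-empty, relatively open subset of $\mathcal C\cap z(y)^\perp$. By \eqref{eq:second}, such $y$ satisfy
\begin{equation}\label{eq:conn}
\delta\tr h(y)\delta=K_\theta(\delta,\delta)\tr z(y)\qquad\text{for all }\delta\perp z(y).
\end{equation}
These $y$ are dense and $z$ never vanishes, so \eqref{eq:conn} holds for all $y\in\X$.

\emph{Step 4: flatness.} Equip $\Theta'$ with the torsion-free connection whose Christoffel symbols are $K_\theta$. By \eqref{eq:conn}, the covariant Hessian of $m(y,\cdot)$ vanishes on the kernel of its differential. It is therefore the symmetric product of this differential with a smooth one-form. Along a geodesic, the derivative of $m(y,\cdot)$ thus solves a homogeneous linear differential equation, and it vanishes either always or never. So $m(y,\cdot)$ is monotone along geodesics, and its level sets are totally geodesic.

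Each $\Pi\in\mathcal O$ is the tangent plane at $\theta$ of a transversal intersection of $q-2$ such level sets, which is again totally geodesic. Hence the curvature tensor satisfies $R(v,v')v\in\spn(v,v')$ for an open set of pairs $(v,v')$. Being a polynomial identity, $v\wedge v'\wedge R(v,v')v=0$ then holds for all pairs.

Let $W$ be Weyl's projective curvature tensor. It is antisymmetric in its first two arguments, satisfies the first Bianchi identity, and has vanishing traces. Moreover, $W(v,v')v''-R(v,v')v''$ is a combination of $v$, $v'$ and $v''$. So $W(v,v')v\in\spn(v,v')$ as well.

For $v\ne0$, the map $v'\mapsto W(v,v')v$ annihilates $v$ and induces a multiple of the identity on $\R^q/\R v$. Its trace is zero, so this multiple is zero. Thus $W(v,v')v=\beta(v,v')v$ for a bilinear form $\beta$. Polarization gives
\[
W(v,v')v''+W(v'',v')v=\beta(v,v')v''+\beta(v'',v')v .
\]
The trace in $v''$ yields $(q+1)\beta=0$. So $W$ is alternating in all three arguments, and the Bianchi identity gives $W=0$.

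By the theorem of \citet{Wey21}, a torsion-free connection in dimension at least three with $W=0$ has local coordinates in which its geodesics are straight lines; see also \citet{Eis27}. On a ball in these coordinates, every $m(y,\cdot)$ is monotone along all segments.
\end{proof}

\section{Proofs for Section~\ref{sec:eff}}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Let $z$ be the common gradient and $Z=I_k\otimes z$, so that $A^*=Z\Omega^{-1}D^{-1}$. If $\psi$ is efficient, then $A(\cdot,\theta_0)$ is an invertible matrix times $A^*$, everywhere on $\X$ by continuity. For the instruments $A^*$, the matrix $\Delta$ is positive definite under $P$ conditioned on any ball. So $\psi$ is non-degenerate at $\theta_0$, and it is recursive by Theorem~\ref{thm:main}(A). Non-degeneracy also implies that no weight vanishes on a ball, because $C\Delta$ is block triangular.

Arrange the components in the ordering of $\psi$. Then, for an invertible matrix $T$, the matrix $TZ\Omega^{-1}$ is block lower triangular with diagonal blocks $a_jD_{jj}z$. Write $\Omega=L\diag(\omega)L\tr$ with $L=L(x)$ unit lower triangular. We obtain $TZ=NL\tr$, where $N(x)$ is block lower triangular with diagonal blocks $N_{jj}=\nu_jz$. The functions $\nu_j=a_jD_{jj}\omega_j$ are continuous and not identically zero. In blocks,
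\begin{equation}\label{eq:ind}
T_{il}\,z=\sum_{j\le\min(i,l)}N_{ij}L_{lj}.
\end{equation}

Call a function \emph{linear} if it is a constant matrix times $z$. As in DFZ, we use an eigenvalue argument: if $\lambda$ is continuous and $\lambda z$ is linear, then $\lambda$ is constant. Indeed, $\lambda$ takes values among the eigenvalues of the matrix, so it is locally constant. Since $z$ is spanning, the matrix is then a multiple of the identity.

We show by induction on $r$ that column $r$ of $L$ is constant and that all $N_{ir}$ are linear. If this holds for the earlier columns, then \eqref{eq:ind} shows that $N_{ir}L_{lr}$ is linear whenever $\min(i,l)=r$. Taking $l=r$ shows that all $N_{ir}$ are linear. In particular, $\nu_r$ is a non-zero constant. Taking $i=r<l$ shows that $L_{lr}$ is constant. This proves \eqref{eq:chol}.

Conversely, under \eqref{eq:chol},
\[
(L\tr\otimes I)A^*=\big(\diag(\omega)^{-1}L^{-1}D^{-1}\big)\otimes z .
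\]
In the linear model, this is recursive at every $\theta$, with positive weights $1/(\omega_jD_{jj})$. Theorem~\ref{thm:main}(B) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quant}]
Assume (i), and let $j$ be the first index in \eqref{eq:chol}. The corresponding column of $L$ has entries $\Omega_{lj}/\Omega_{jj}=(S_{lj}/S_{jj})f_j/f_l$, which gives (ii). Under (ii), $A^*$ is a constant invertible matrix times $f_1I_k\otimes z$, which gives (iii). The equations with instruments $f_1I_k\otimes z$ are strictly identifying by Theorem~\ref{thm:main}(B). So (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let $u_j$ be the columns of $A^*$, which are bounded and continuous. By \eqref{eq:cb}, $\Phi$ is positive somewhere on $U^q$ for every ball $U$. If $\Phi\ge0$, then Proposition~\ref{prop:rec} would make $A^*$ recursive. The two preceding proofs would then show that all ratios $f_j/f_l$ are constant. So $\Phi$ is negative somewhere.

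Approximating point masses, we find positive continuous functions $g_j$ on $\overline\X$ such that $\det J<0$ for $\mathrm d\mu_j=g_j\dd P_X$. For $g_j=f_j$, we have $J=\Lambda$ and $\det J>0$. By interpolation, there are positive continuous $g_j$ on $\overline\X$ and a vector $\delta\ne0$ with
\begin{equation}\label{eq:null}
J\delta=\sum_j\E\big[u_j(X)\,g_j(X)\,z(X)\tr\delta^j\big]=0 .
\end{equation}

Put $Q_j=z(x)\tr\theta_0^j$ and $d_j=\eps z(x)\tr\delta^j$. Where $d_j\ne0$, define $\kappa_j(x)$ by
\[
F_x(Q_j+\kappa_jd_j)=\alpha_j+g_j(x)d_j .
\]
There is a constant $K>1$ such that $\kappa_j(x)\in[1/K,K]$ for all $x$, all $j$ and all small $\eps>0$.

Choose two $C^1$ functions on $\R$ with positive derivatives that equal the identity outside $[0,K+1]$ and send $1$ to $1/K$ and to $K$, respectively. Let $t_\kappa$ be their convex combination with $t_\kappa(1)=\kappa$. Define
\[
\tau_x(Q_j+sd_j)=Q_j+t_{\kappa_j}(s)\,d_j\qquad\text{for }0\le s\le K+1\text{ and }d_j\neq0,
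\]
and let $\tau_x$ be the identity elsewhere. For small $\eps$, these intervals are disjoint. So $\tau_x$ is an increasing $C^1$ diffeomorphism with $\tau_x(Q_j)=Q_j$ and $\tau_x'(Q_j)=1$.

Let $P'$ have the covariate distribution $P_X$ and the conditional distribution functions $F_x\circ\tau_x$. It has the same quantiles as $P$ and the same densities at these quantiles. It differs from $P$ only on a set that has probability $O(\eps)$ under both. Finally, $F_x(\tau_x(Q_j+d_j))-\alpha_j=g_jd_j$ for all $j$. By \eqref{eq:null}, $\theta=\theta_0+\eps\delta$ is a root under $P'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:es}]
By Theorem~\ref{thm:main}(A), we only have to consider the ordering with ES first. The two blocks of equations are then
\[
a_1z\bar\ph_1+b\,\bar\ph_2\qquad\text{and}\qquad a_2z\bar\ph_2 .
\]
We show that $b=a_2Mz$ for a constant matrix $M$. Subtracting $M$ times the second block from the first then removes $b$, and the result is recursive in both orderings.

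Let $\delta_1,\delta_2\in\R^{p+1}$ be non-zero vectors whose hyperplanes $\{z\tr\delta_i=0\}$ meet $\X$, with $\delta_1$ small. Put $\theta_0=\theta-(\delta_1,\eps\delta_2)$ and $d=z\tr\delta_1$. For small $\eps>0$, both $\theta_0$ and $(\theta^1,\theta_0^2)$ lie in $\Theta$.

Fix $x$ with $d(x)\ne0$, and write $\xi=m(x,\theta)$ and $(Q,e)=m(x,\theta_0)$. Then $e<\min(Q,\xi_1)$. Between $Q$ and $\xi_1$, we may prescribe $F$ as any smooth function with a positive derivative, values in $(0,1)$ and $F(Q)=\alpha$. The constraint $\int_{-\infty}^QF(s)\dd s=\alpha(Q-e)$ can then be met in the lower tail, because $e<\min(Q,\xi_1)$. Put $v=\frac12\min(\alpha,1-\alpha)\sign d$. By \eqref{eq:es}, the closure of $\{\bar\ph(\xi,F):\Gamma(F)=(Q,e)\}$ contains the three points
\[
(0,\ \eps z\tr\delta_2),\qquad(v,\ \eps z\tr\delta_2),\qquad(v,\ \eps z\tr\delta_2+vd/\alpha).
\]

Apply Lemma~\ref{lem:sign}(i) to these points, and let $\eps\to0$ along a sequence for which the unit vectors converge, say to $(w_1,w_2)$. With $r=w_1\tr b+a_2w_2\tr z$, we get
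\begin{equation}\label{eq:three}
r\,z\tr\delta_2\ge0,\qquad a_1\,w_1\tr z\,\sign d\ge0,\qquad a_1\,w_1\tr z\,\sign d+r|d|/\alpha\ge0
\end{equation}
wherever $d\ne0$. By continuity, the first inequality holds on all of $\X$.

If $w_1=0$, the third inequality gives $r\ge0$. The first then gives $a_2w_2\tr z=0$ on the non-empty open set $\{z\tr\delta_2<0\}$. So $w_2=0$, which is impossible. Hence $w_1\ne0$, and the second inequality shows that $w_1$ is a multiple of $\delta_1$. By the first inequality, $r$ vanishes on $\X\cap\{z\tr\delta_2=0\}$. On this set, $\delta_1\tr b$ is therefore $a_2$ times an affine function.

The permitted vectors $\delta_1$ span $\R^{p+1}$, and every line lies in a hyperplane because $p\ge2$. So on the intersection of $\X$ with any line, $b$ is $a_2$ times an affine map. On a ball where $a_2>0$, the map $b/a_2$ is thus affine along all segments, and hence equals $Mz$ for some $M$. Any other point of $\X$ lies on a line through the centre of this ball. Hence $b=a_2Mz$ on $\X$.
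\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:es}]
An efficient $\psi$ is non-degenerate at $\theta_0$, as shown in the proof of Theorem~\ref{thm:eff}. By Proposition~\ref{prop:es} and Theorem~\ref{thm:eff}, a strictly identifying efficient $\psi$ therefore exists if and only if \eqref{eq:chol} holds with VaR first. This means that $\Omega_{21}/\Omega_{11}$ is constant. Since $S_{11}=\alpha(1-\alpha)$, $S_{21}=(1-\alpha)(Q-e)$ and $D=\diag(f,1)$, this ratio equals $f\,(Q-e)/\alpha$.
\end{proof}

\end{document}
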